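# Exact bounds on the magnetic equation of state and the quasi-massless modes of 2+1-flavour QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two inequalities that tie the magnetic equation of state of 2+1-flavour QCD to its light modes, without a truncation or a chiral expansion. The first bounds the range of chiral correlations from below by the reduced condensate and its susceptibility. It holds with Ginsparg–Wilson quarks at any temperature and volume, also at physical quark masses, and has the exact $O(4)$ exponent at the critical point. The second assumes reflection positivity and constrains the order parameter potential by the full pion propagator. It bounds the pion screening mass in terms of the equation of state alone. It also shows that the potential rises at most cubically from its minimum throughout the thermal broken phase.

## I. Introduction

Chiral transport models describe heavy ion collisions in terms of a few light modes. They need to know from QCD where such modes exist and what their potential is. Gao and Pawlowski [1] extracted both from the magnetic equation of state, the dependence of the light condensate on the temperature $T$ and on the light-to-strange mass ratio $H=m/m_s$. Their Dyson–Schwinger computation gives the critical temperature $T_{c0}\approx141$ MeV in the chiral limit. They fit the potential with a polynomial, and infer quasi-massless modes wherever $H^{1/3}$ or $H^{1/5}$ dominates a fit of the condensate.

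The chiral limit has also been approached on the lattice [2] and with the functional renormalisation group [3]. More recent functional studies restrict critical scaling to pion masses of a few MeV, while soft modes persist far beyond [4], see also [5]. A recent lattice analysis at $N_\tau=8$ finds corrections to scaling below 10% even at physical masses [6]. All these results come from truncations or simulations. To our knowledge, no exact quantitative relation is available in QCD that leads from the magnetic equation of state to the presence of light modes.

In the present work we establish two such relations. The first concerns the range $\ell$ of the difference of the pion and sigma correlators, with a strange-quark subtraction:

$$
\ell^3\;\ge\;\frac{3}{8\pi}\,\frac{\epsilon\,T}{m\,M}. \tag{1}
$$

Here $M$ is the reduced condensate, and $\epsilon\approx1-\partial\ln M/\partial\ln m$ is defined in (6). The second relates the potential $V(\Sigma)$ of the light condensate to the static pion propagator $G(p)$. With $V_\mu(\Sigma)=V(\Sigma)-\mu\Sigma^2/2$, it states that for all $\mu>0$

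$$
V_\mu(\Sigma)-\inf V_\mu\;\ge\;\frac{3T}{2}\int\!\frac{d^3p}{(2\pi)^3}\,\psi\big(\mu\,G(p)\big). \tag{2}
$$

Here $\psi(y)=y-1-\ln y$ for $y\ge1$, and $\psi=0$ otherwise. The condensate $\Sigma$ and the propagator $G$ are taken at the same quark mass.

Equation (1) belongs to the family of QCD inequalities [7]. These usually leave out the sigma channel because of its disconnected diagram, or treat it at large $N_c$ [8]. The positive kernel that we use was employed by Cohen to discuss axial symmetry restoration [9]. Equation (2) builds on the chessboard estimate [10].

Two of our corollaries have known counterparts. The $H^{1/2}$ Goldstone singularity is predicted by effective field theory [11], and a lower bound of this type was proved for classical ferromagnets [12]. The Buckingham–Gunton inequality was also proved for ferromagnets [13]. Those proofs need ferromagnetic correlation inequalities, which (2) does not.

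Section II sets up the regularised theory and states the assumptions. Section III contains the proof of (1) and its consequences, and Section IV does the same for (2). Section V is a summary.

## II. Regularised QCD and positivity

We work at vanishing chemical potential on a lattice with spacing $a$ and spatial volume $\Omega$, and take $0<m<m_s$.

### A. Quark propagator and reduced condensate

Let $D$ be a Ginsparg–Wilson operator [14], so that $D+D^\dagger=aD^\dagger D$ and $D^\dagger=\gamma_5D\gamma_5$. Mass terms and meson fields are built from $\bar q\,\Gamma(1-aD/2)\,q$.

The eigenvalues of $D+m_q(1-aD/2)$ are positive or come in complex conjugate pairs. With a real gauge action, the gauge field average $\langle\cdots\rangle$ is therefore taken with a probability measure.

The operator $i\Lambda=D/(1-aD/2)$ is anti-Hermitian and anticommutes with $\gamma_5$. The quark propagator and its Hermitian part are

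$$
S_q=\frac{1}{i\Lambda+m_q}=e_q+o_q,\qquad e_q=\frac{m_q}{m_q^2+\Lambda^2}, \tag{3}
$$

with $S_q=0$ on the modes with $D=2/a$. The part $e_q$ commutes with $\gamma_5$, and $o_q$ anticommutes with it. Central to Section III is the positive operator

$$
k=e_l-He_s=m(u-v)\ge0,\qquad u=\frac1{m^2+\Lambda^2},\quad v=\frac1{m_s^2+\Lambda^2}. \tag{4}
$$

We write tr for the colour and Dirac trace, and $\mathrm{Tr}=\int d^4x\,\mathrm{tr}$, where integrals stand for lattice sums. The derivative

$$
\mathcal D=\partial_m-2H\,\partial_{m_s}
$$

maps the logarithm of the product of the three quark determinants to $2\,\mathrm{Tr}\,k$. Applied to the partition function $\mathcal Z$, it gives the reduced condensate,

$$
M=\frac T\Omega\,\mathcal D\ln\mathcal Z=2\langle\mathrm{tr}\,k(x,x)\rangle=\Sigma-2H\,\Sigma_s . \tag{5}
$$

Here $\Sigma$ is the sum of the up and down condensates, that is $2\Delta_l$ in the notation of [1]. Finally, we define

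$$
\epsilon=1-\frac{m\,\mathcal DM}{M}-\frac{6H^2}{1-H^2}. \tag{6}
$$

The last term is $0.008$ at the physical ratio $H=1/27$. Apart from the strange-quark terms, $\epsilon M$ is the improved order parameter measured in [6].

### B. Static order parameter field

For Section IV we couple the massless light quarks to a real static source $h(\mathbf x)\in\mathbb R^4$ for $(\sigma,\vec\pi)$. The spatial lattice is a torus with even sides, and the partition function is $Z_0[h]$. Like any fermion determinant, it grows at most polynomially in the source at each site. We assume two properties.

- **(i) Chiral symmetry and hermiticity.** $Z_0[h]$ is invariant under translations and under $SO(4)$ rotations of $h$. It is positive, as a thermal trace.
- **(ii) Reflection positivity.** Cut the torus between lattice layers into two equal halves. Let $h_1$ be the source in one half, and $h_2$ the mirror image of the source in the other. Then $Z_0[h_1,h_2]$ is a symmetric positive semidefinite kernel.

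Quark bilinears are not ordinary random variables. We therefore represent the order parameter by a static auxiliary field, in the spirit of [15]:

$$
Z[h]=\int\! d\phi\;Z_0[g\phi]\,\exp\Big\{\frac1T\int d^3x\,\Big(h\cdot\phi-\frac g2\phi^2\Big)\Big\},\qquad g>0 . \tag{7}
$$

Integrating out $\phi$ gives back the quark theory with the source $h$. It also generates a contact term $h^2/2g$ and a chirally symmetric four-quark term of strength $g$. For $g=O(a^2)$ the latter is irrelevant by power counting, and we count it as part of the regulator.

The weight of $\phi$ is positive, and $Z$ inherits (i). It also inherits (ii), because the exponential in (7) factorises between the two halves.

For a constant source we define $P(|h|)=(T/\Omega)\ln Z[h]$, which is convex. The quark mass corresponds to $h=(m,\vec0)$. The condensate and its potential are

$$
\Sigma(m)=\langle\phi^0\rangle=P'(m),\qquad V(\Sigma)=\sup_{h\ge0}\,[\,h\Sigma-P(h)\,]. \tag{8}
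$$

Let $f_p$ be the real orthonormal Fourier modes of the torus, and $\phi^b_p=\int d^3x\,f_p\,\phi^b$. The pion propagator is defined by $\langle(\phi_p^b)^2\rangle=T\,G(p)$ for $b=1,2,3$. Two transverse derivatives of $P(|h|)$ give the Ward identity $G(0)=\Sigma/m$.

### C. Assumptions and cutoff dependence

Equation (1) uses only Section II A. The combinations $mM$ and $\epsilon$ are invariant under multiplicative mass renormalisation. They are also free of power divergences, because $\mathcal D$ annihilates the term $(2m^2+m_s^2)/a^2$ in the pressure. Only the usual logarithmic $O(m\,m_s^2)$ term of the reduced condensate remains.

Equation (2) is conditional on (i) and (ii). These are standard properties of continuum QCD, but we do not know a lattice action for 2+1 flavours for which both have been proved. The proof applies equally to $SO(N)$, with $3$ replaced by $N-1$. It is unconditional for nearest-neighbour $O(N)$ models, where $\phi$ is the spin and (ii) is a theorem [10].

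The condensate in (8) contains the contact term $m/g$. At nonzero mass, (2) is therefore a statement at fixed cutoff. The contact term drops out of the chiral-limit results in Sections IV C and IV D, whose numerical coefficients do not depend on $a$ or $g$. Whenever we take $\Omega\to\infty$, we assume that this limit exists.

## III. Magnetic equation of state

We first bound a chiral correlator pointwise by $M^2$ and compute its integral from the equation of state. A bounded function with a large integral must be spread over a large volume, which leads to (1).

### A. Correlator inequality and sum rule

The Wick contractions of the pion correlator and of the connected sigma correlator are

$$
\begin{aligned}
G_\pi(x)&=2\langle\mathrm{tr}\,\gamma_5S_l(x,0)\gamma_5S_l(0,x)\rangle,\\
G_\sigma(x)&=4\,\mathrm{Cov}\big(\mathrm{tr}\,S_l(x,x),\mathrm{tr}\,S_l(0,0)\big)-2\langle\mathrm{tr}\,S_l(x,0)S_l(0,x)\rangle .
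\end{aligned}
$$

Traces with a single $o_l$ vanish, and those with two cancel in the difference. Hence

$$
G_\pi-G_\sigma=4\langle\mathrm{tr}\,e_l(x,0)e_l(0,x)\rangle-4\,\mathrm{Cov}\big(\mathrm{tr}\,e_l(x,x),\mathrm{tr}\,e_l(0,0)\big). \tag{9}
$$

We apply the subtraction $e_l\to k$ that defines the reduced condensate:

$$
C(x)=4\langle\mathrm{tr}\,k(x,0)k(0,x)\rangle-4\,\mathrm{Cov}\big(\mathrm{tr}\,k(x,x),\mathrm{tr}\,k(0,0)\big). \tag{10}
$$

Every term by which (10) differs from (9) contains a strange propagator and at least one factor $H$.

The elements of a positive matrix obey $|k_{ij}|^2\le k_{ii}k_{jj}$. We sum over the colour and Dirac indices at $x$ and at $0$, and obtain for each gauge field

$$
\mathrm{tr}\,k(x,0)k(0,x)\le\mathrm{tr}\,k(x,x)\;\mathrm{tr}\,k(0,0).
$$

Since the measure is positive and $M^2=4\langle\mathrm{tr}\,k(0,0)\rangle^2$, it follows that

$$
C(x)\le M^2\qquad\text{for all }x. \tag{11}
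$$

The disconnected diagram is included exactly. For $N_f$ light flavours the two coefficients in (9) are $2N_f$ and $N_f^2$, so two is the smallest number for which the argument works.

We now turn to the integral of $C$. Translation invariance gives

$$
\int d^4x\,C=\frac{4T}{\Omega}\Big[m^2\langle\mathrm{Tr}\,(u-v)^2\rangle-\mathrm{Var}(\mathrm{Tr}\,k)\Big]. \tag{12}
$$

From $\mathcal Du=-2mu^2$ and $\mathcal Dv=4mv^2$ we get $\mathcal Dk=k/m-2m^2(u^2+2v^2)$. We differentiate both the observable and the measure in (5), and find

$$
\frac Mm-\mathcal DM=\frac{4T}{\Omega}\Big[m^2\langle\mathrm{Tr}\,(u^2+2v^2)\rangle-\mathrm{Var}(\mathrm{Tr}\,k)\Big]. \tag{13}
$$

The variance cancels between (12) and (13), which leaves the sum rule

$$
\int d^4x\,C=\frac Mm-\mathcal DM-\frac{4m^2T}{\Omega}\langle\mathrm{Tr}\,(2uv+v^2)\rangle . \tag{14}
$$

The operators $u$ and $v$ commute, and $v^2\le uv=(u-v)/(m_s^2-m^2)$. Moreover, $(T/\Omega)\langle\mathrm{Tr}\,(u-v)\rangle=M/2m$. The term subtracted last in (14) is thus at most $6H^2M/[m(1-H^2)]$, and

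$$
\int d^4x\,C\;\ge\;\epsilon\,\frac Mm . \tag{15}
$$

### B. Range of chiral correlations

By (11), a spatial region $B$ contributes at most $M^2|B|/T$ to this integral. Therefore, for every $B$,

$$
\int_{\mathbf x\notin B}d^4x\;C(x)\;\ge\;\frac Mm\Big(\epsilon-\frac{mM\,|B|}{T}\Big). \tag{16}
$$

For $\epsilon>0$ we define $\ell$ as the radius of the smallest ball $B_\ell$ around the origin that contains at least half of $\int d^4x\,C$. Then $M^2|B_\ell|/T\ge\epsilon M/2m$, and we arrive at our first main result,

$$
\boxed{\;|B_\ell|\;\ge\;\frac{\epsilon\,T}{2\,mM}\;} \tag{17}
$$

This is (1), up to a shift of $\ell$ by less than one lattice spacing. Note that $\ell$ measures where the weight of the correlator lies. The screening mass is treated in Section IV B.

Equation (17) provides a sufficient condition for long-range chiral correlations: $\epsilon T/mM$ must be large in thermal units. The condition is evaluated at a single point of the $(T,H)$ plane, and needs neither a fit form nor a universality class.

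To illustrate its size, take $T=155$ MeV, $\epsilon=0.6$, and $mM$ equal to half of its vacuum value $f_\pi^2m_\pi^2$. These inputs are examples, not data. They give $\ell\gtrsim1.0$ fm, five times the free-quark screening length $1/2\pi T$.

The bound also constrains the critical behaviour. Suppose that at $T_{c0}$ we have $M\sim m^{1/\delta}$ with $\delta>1$, $\epsilon\to1-1/\delta$, and $\ell\sim m^{-\nu_H}$. Then (17) implies

$$
3\nu_H\;\ge\;1+\frac1\delta . \tag{18}
$$

Equality in (18) is the hyperscaling relation, which holds in the $O(4)$ class and is an input of scaling analyses such as [6]. In that case (17) has the exact exponent.

Mean-field scaling, with $\delta=3$ and $\nu_H=1/3$, violates (18). It is excluded as the chiral limit of the theory, without appeal to universality.

Finally, taking $B$ to be the whole lattice in (16) gives $\Omega\ge\epsilon T/mM$. No smaller volume can reproduce given infinite-volume values of $M$ and $\epsilon$.

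## IV. Quasi-massless modes and the order parameter potential

From here on we use the setting of Section II B. We prove (2) by averaging $Z[h]$ over a Gaussian random source and bounding the average from both sides. We then apply it to the pion mass, the broken phase and the critical point.

### A. Order parameter potential

The upper bound rests on the chessboard estimate [10],

$$
Z[h]\le\exp\Big\{\frac1T\int d^3x\,P\big(|h(\mathbf x)|\big)\Big\}. \tag{19}
$$

We recall its proof. Let $Q[h]$ be the left side divided by the right side. Property (ii) gives $Q[h_1,h_2]^2\le Q[h_1,h_1]\,Q[h_2,h_2]$. Maximise $Q$ over the finitely many sources that take their values in the range of $h$. Both mirror-symmetric versions of a maximiser are then maximisers too.

Reflection in a face of a box on which the source is constant doubles the box, or extends it around the torus. Repeating this produces a constant maximiser, for which $Q=1$. This proves (19).

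The same estimate for $Z_0$, inserted in (7), gives $P(h)\le h^2/2g+O(\ln h)$ at large $h$, uniformly in the volume. Hence $V$ grows at least quadratically, and $v_\mu=\inf V_\mu$ is attained for $\mu<g$. If $v_\mu=-\infty$, (2) is trivial. Otherwise, the inverse Legendre transform gives

$$
P(h)=\sup_{\Sigma'}\Big[h\Sigma'-\frac\mu2\Sigma'^2-V_\mu(\Sigma')\Big]\le\frac{h^2}{2\mu}-v_\mu . \tag{20}
$$

Now fix $m$, write $\Sigma=\Sigma(m)$, and choose the random source

$$
h^0=\mu\Sigma,\qquad h^b(\mathbf x)=\sum_p\sqrt{Tc_p}\;n^b_p\,f_p(\mathbf x),\qquad0\le c_p<\mu .
$$

The $n_p^b$ are independent standard normal variables, and $\mathbb E$ denotes their average. Equations (19) and (20), followed by a Gaussian integration, yield

$$
\ln\mathbb E\,Z[h]\le\frac\Omega T\Big(\frac\mu2\Sigma^2-v_\mu\Big)-\frac32\sum_p\ln\Big(1-\frac{c_p}\mu\Big). \tag{21}
$$

For the lower bound we write $Z[h]$ as an expectation value at the mass $m$, and average over the $n^b_p$ first:

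$$
\mathbb E\,Z[h]=e^{\Omega P(m)/T}\Big\langle\exp\Big\{\frac{\mu\Sigma-m}{T}\int d^3x\,\phi^0+\sum_{p,b}\frac{c_p(\phi^b_p)^2}{2T}\Big\}\Big\rangle .
$$

The weight of $\phi$ is positive, so Jensen's inequality applies. With $P(m)-m\Sigma=-V(\Sigma)$ it gives

$$
\ln\mathbb E\,Z[h]\ge\frac\Omega T\big[\mu\Sigma^2-V(\Sigma)\big]+\frac32\sum_pc_p\,G(p). \tag{22}
$$

Comparison of (21) and (22) shows that

$$
V_\mu(\Sigma)-v_\mu\ge\frac{3T}{2\Omega}\sum_p\Big[c_pG(p)+\ln\Big(1-\frac{c_p}\mu\Big)\Big].
$$

The best choice is $c_p=\mu-1/G(p)$ where $\mu G(p)>1$, and $c_p=0$ elsewhere. This proves our second main result,

$$
\boxed{\;V_\mu(\Sigma)-\inf V_\mu\;\ge\;\frac{3T}{2\Omega}\sum_p\psi\big(\mu\,G(p)\big)\;} \tag{23}
$$

Its infinite-volume limit, which we use from now on, is (2). The right side resembles a one-loop term, but $G$ is the full propagator and no correction has been dropped.

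### B. Pion screening mass

Fix $y>1$ and set $r=\sqrt{y-1}$. Let $m_\pi$ be any mass such that

$$
G(p)\ge\frac{G(0)}{1+p^2/m_\pi^2}\qquad\text{for }|p|\le r\,m_\pi, \tag{24}
$$

with this ball inside the Brillouin zone.

Up to lattice violations of rotation symmetry, the screening mass has this property. Indeed, in the Källén–Lehmann representation $G$ is a non-negative constant plus a positive superposition of terms $1/(s+p^2)$ with $s\ge m_\pi^2$. Each of these obeys (24).

We choose $\mu=y\,m/\Sigma$ and use the Ward identity and the monotonicity of $\psi$. Then (2) becomes

$$
m_\pi^3\;\le\;\frac{4\pi^2}{3\,T\,J(y)}\,\big[V_\mu(\Sigma)-\inf V_\mu\big], \tag{25}
$$

where

$$
J(y)=\int_0^r dq\,q^2\,\psi\Big(\frac y{1+q^2}\Big)=\frac49r^3+\frac53r-\Big(y+\frac23\Big)\arctan r . \tag{26}
$$

The right side of (25) depends only on the magnetic equation of state. Suppose that $\Sigma/m$ decreases smoothly and strictly with the mass, and has dropped by the factor $y$ at the mass $m'$. Then $V_\mu$ is minimal at $\Sigma(m')$, and

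$$
V_\mu(\Sigma)-\inf V_\mu=\int_m^{m'}dh\,\big[\mu\Sigma(h)-h\big]\,\chi_M(h), \tag{27}
$$

with the magnetic susceptibility $\chi_M(h)=\partial_h\Sigma(h)$. The susceptibility in a finite mass window thus limits how heavy the pion can be.

### C. Validity of polynomial potentials

Consider $0<T<T_{c0}$, where $\Sigma_0=\Sigma(0^+)>0$. The screening decay constant $F$ is defined by the Goldstone pole: for $m\to0$ and then $p\to0$, we have $G(p)\simeq\Sigma_0^2/(F^2p^2)$.

The potential is flat up to $\Sigma_0$. Its rise $w(z)=V(\Sigma_0+z)-V(\Sigma_0)$ is convex and positive for $z>0$, with the Legendre transform

$$
w^*(m)=\sup_{z\ge0}\,[mz-w(z)]=P(m)-P(0)-m\Sigma_0 .
$$

We take $m\to0$ in (2), using Fatou's lemma, and then $\mu\to0$. Since $\int_0^1dq\,q^2\psi(q^{-2})=4/9$, we find

$$
\max_{z\ge0}\Big[\mu\Big(\Sigma_0z+\frac{z^2}2\Big)-w(z)\Big]\ge\big(1-o(1)\big)\,\frac T{3\pi^2}\Big(\frac{\mu\Sigma_0^2}{F^2}\Big)^{3/2}.
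$$

The maximiser tends to zero with $\mu$, because $w$ is positive and grows at least quadratically at infinity. For any $\zeta>0$ and small enough $\mu$, the left side is therefore at most $w^*\big((1+\zeta)\mu\Sigma_0\big)$. As $\zeta$ is arbitrary,

$$
w^*(m)\ge\big(1-o(1)\big)A\,m^{3/2},\qquad A=\frac T{3\pi^2}\Big(\frac{\Sigma_0}{F^2}\Big)^{3/2}. \tag{28}
$$

Convexity of $P$ gives $\Sigma(m)-\Sigma_0\ge w^*(m)/m$. Hence

$$
\liminf_{m\to0}\frac{\Sigma(m)-\Sigma_0}{\sqrt m}\;\ge\;\frac{T\,\Sigma_0^{3/2}}{3\pi^2F^3}. \tag{29}
$$

We can also transform back, $w(z)=\sup_m[mz-w^*(m)]$. The ratio $w^*(m)/m$ is positive and non-decreasing, so only $m\to0$ contributes as $z\to0$. Then (28) gives $w(z)\le(1+o(1))\,4z^3/27A^2$, that is

$$
V(\Sigma)-V(\Sigma_0)\le\big(1+o(1)\big)\,\frac{4\pi^4F^6}{3T^2}\Big(\frac{\Sigma-\Sigma_0}{\Sigma_0}\Big)^3,\qquad\Sigma\to\Sigma_0^+ . \tag{30}
$$

In [1] the broken-phase potential starts with a term $\lambda_4(\Sigma^2-\Sigma_0^2)^2$, and $\lambda_4$ vanishes only as $T\to T_{c0}$. By (30), the exact $\lambda_4$ and the curvature at the minimum vanish at every $0<T<T_{c0}$. A fit with $\lambda_4>0$ can describe a window away from the minimum, but it is not an expansion about it.

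An $H^{1/2}$ term was considered in [1] and left out of the global fit. It was noted there that the corresponding cubic potential seems to conflict with the symmetry $\Sigma\to-\Sigma$. There is no conflict, since $(\Sigma^2-\Sigma_0^2)^3$ is even, and it is cubic at the minimum. Equation (29) shows that a singularity at least as strong as $H^{1/2}$ must be present.

This regime also shows how tight the bounds are. Chiral perturbation theory [11] gives $w^*=Tm_\pi^3/4\pi$ with $m_\pi^2=m\Sigma_0/F^2$. Thus (28) has the correct power and the fraction $4/3\pi\approx0.42$ of the coefficient. For $m\to0$ and then $y\to\infty$, the mass bound (25) exceeds this pion mass only by the factor $(3\pi/4)^{1/3}\approx1.33$.

### D. Critical scaling

At $T_{c0}$, let $\Sigma\simeq c\,m^{1/\delta}$ with $\delta>1$. Then $V(\Sigma)-V(0)\simeq m\Sigma/(\delta+1)$. As before, the minimiser of $V_\mu$ tends to zero with $\mu$, so this asymptotic form suffices.

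For $\mu=y\,m/\Sigma$ the minimum lies asymptotically at $y^{1/(\delta-1)}\Sigma$. Equation (25) becomes

$$
\limsup_{m\to0}\frac{T\,m_\pi^3}{m\Sigma}\le\frac{4\pi^2}{3J(y)}\Big[\frac{\delta-1}{2(\delta+1)}\,y^{\frac{\delta+1}{\delta-1}}-\frac y2+\frac1{\delta+1}\Big] \tag{31}
$$

for every $y>1$. For $\delta=5$, the value found in [1], the right side tends to $\pi^2$ as $y\to\infty$. For the $O(4)$ value $\delta=4.82$, the choice $r=20$ gives less than $12.6$. In both cases

$$
m_\pi\le2.33\,\Big(\frac{m\Sigma}T\Big)^{1/3}\qquad\text{for sufficiently small }m. \tag{32}
$$

An $H^{1/5}$ law extending to the chiral limit therefore implies quasi-massless pions, with $m_\pi=O(H^{2/5})$ and an explicit coefficient. It does not matter whether the law is of critical origin, a question left open in [1].

Finally, suppose that $G(p)\ge c'|p|^{-2+\eta}$ for $m\to0$ and small $p$, with $-1<\eta<2$. The left side of (2) then scales as $\mu^{(\delta+1)/(\delta-1)}$. The right side is at least a constant times $\mu^{3/(2-\eta)}$. Comparing the exponents gives

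$$
\delta\ge\frac{5-\eta}{1+\eta}, \tag{33}
$$

which extends the Buckingham–Gunton inequality [13] to the present setting.

## V. Summary

We have derived exact relations between the magnetic equation of state and the light modes of 2+1-flavour QCD. The link between the two had so far been made by power counting [1] or within truncations [4].

The bound (17) on the range of chiral correlations is unconditional for Ginsparg–Wilson quarks and has no power divergence. It applies at physical masses, has the hyperscaling exponent at $T_{c0}$, and excludes mean-field scaling in the chiral limit.

Given chiral symmetry and reflection positivity of the regulator, the potential obeys (23). This yields the pion mass bounds (25) and (31). It also yields the cubic bound (30), which rules out a potential with nonzero curvature at its minimum in the thermal broken phase.

We have not obtained a new numerical value of $T_{c0}$, nor determined the size of the critical region. The two main inequalities hold whatever these turn out to be. They can therefore be used to test the functional computations, lattice extrapolations and transport potentials that depend on them.
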